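\documentclass[a4paper,english,cleveref]{lipics-v2021}

\usepackage{amssymb,amsmath}

\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}

\title{Forbidden Subgraphs of Convex-Polyhedral Surfaces: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{polyhedral surfaces, realizability, contact representation}

\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
  We study the graphs that record which cells share a side in a
  polyhedral surface with convex cells in~$\R^3$.  Arseneva et
  al.~(2021) proved that such a graph never contains~$K_{5,81}$, and
  Schulz~(2023) proved that it never contains~$K_{3,250}$.  We give a
  short proof that it never contains~$K_{3,68}$, which implies both
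  theorems.  Apart from at most three exceptions, the common neighbors
  of three cells turn out to be distinguished by six signs.  The reason
  is that a certain $3\times3$ determinant cannot vanish.

  The same signs rule out all nonplanar $3$-trees, and a more careful
  count lowers the constant from~$68$ to~$36$.
\end{abstract}

\section{Introduction}

If convex polygons are glued along their sides in the plane, or on the
boundary of a convex polyhedron, their adjacencies form a planar
graph.  In space there is much more freedom.  A construction of
McMullen, Schulz, and Wills~\cite{msw} produces every hypercube, as
explained by Arseneva et al.~\cite{akklsvw}, so even the average degree
is unbounded.  Nevertheless, these graphs have subquadratically many
edges, because they contain no large complete bipartite subgraph.  This
paper gives a simple explanation for that fact.

\subparagraph{Our model.}

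We use the model of~\cite{akklsvw}.  A \emph{convex-polyhedral surface}
is a finite set of closed, strictly convex polygons in~$\R^3$ subject
to two conditions.  First, two polygons that intersect do so in a
common corner or in a common full side.  Second, no side belongs to
three polygons.  Two polygons with a common side are \emph{adjacent},
or \emph{neighbors}, and this relation defines the \emph{adjacency
  graph} of the surface.  We call a graph \emph{forbidden} if it is not
isomorphic to a subgraph of any such adjacency graph.  Every supergraph
of a forbidden graph is forbidden.

\subparagraph{Contact representations.}

If polygons are required to touch only in corners, then every graph can
be represented by convex polygons in~$\R^3$~\cite{erssw}.  For contacts
along sides, Thomassen~\cite[page~98]{thomassen} noted that $K_5$ is
forbidden.  Arseneva et al.~\cite{akklsvw} showed that $K_{5,81}$ and
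all nonplanar $3$-trees are forbidden, too.  For~$K_{5,81}$, they fix
three ``red'' polygons and count those ``blue'' common neighbors whose
plane has all three red polygons on one side.  They bound this number
by~$8$ through a case analysis of the arrangement of the red planes,
and then sum over the ten triples among five red polygons.

Schulz~\cite{schulz} realized $K_{3,8}$ and showed that $K_{3,250}$ is
forbidden.  (The latter is not a subgraph of~$K_{5,81}$.)  He proves
three lemmas on segments in convex position and uses them to thin out
the blue polygons of one octant of the red arrangement in three rounds.
This leaves two blue planes that cross on all three walls of the
octant, which is impossible.

\subparagraph{Common tangents.}

The plane of a blue polygon is tangent to all three red polygons.  For
suitably separated convex bodies, it is well known that a common
tangent is determined by the sides on which the bodies
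lie~\cite{cgppsw,cds}.  Our main lemma has a similar flavor.  However,
the red polygons need not be separated, and we do not use these
results.

\subparagraph{Contribution and organization.}

We prove that $K_{3,68}$, and hence $K_{5,81}$, is forbidden
(\Cref{thm:main}).  The proof consists of the two observations that
open \Cref{sec:convex} and the first part of \Cref{sec:bipartite}.  The
only outside fact it needs beyond linear algebra is that $K_{3,3}$ is
nonplanar.

Sorting the blue polygons by octant, and the treatment of coplanar
polygons, come from~\cite{akklsvw}.  Our final contradiction is an
algebraic form of the triple crossing used in~\cite{schulz} and in one
subcase of~\cite{akklsvw}.  What is new is the way to reach it.  We
orient all blue planes consistently and record on which side of each
blue plane each red polygon lies.  For \emph{any} two blue polygons in
one octant with the same record, the intermediate value theorem
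supplies the three crossings.  This replaces both the case analysis
of~\cite{akklsvw} and the selection process of~\cite{schulz}.  We need
no projective transformation and no assumption on how the red planes
meet.

We then lower the constant to~$36$ (\Cref{prop:36}) and recover the
obstruction for $3$-trees (\Cref{thm:trees}).  For completeness, we
also treat~$K_5$ (\Cref{prop:K5}).  The known density bounds follow in
\Cref{sec:density}.

\section{Convex-Polyhedral Surfaces}
\label{sec:convex}

Throughout this section, all polygons belong to one convex-polyhedral
surface.  The \emph{contact point} of two adjacent polygons is the
midpoint of their common side.  By the two conditions of the model, it
lies in no third polygon.  An \emph{equation} of a polygon is an affine
function $\R^3\to\R$ whose zero set is the supporting plane of the
polygon.  Recall that the affine functions on~$\R^3$ form a vector
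space of dimension~$4$.

\begin{observation}
  \label{obs:sign}
  Let $P$ and $Q$ be adjacent and not coplanar, and let $f$ be an
  equation of~$P$.  Then $f$ has a constant nonzero sign on
  $Q\setminus P$.  We denote this sign by $\sgn(f,Q)$.
\end{observation}

\begin{proof}
  In the plane of~$Q$, the function $f$ vanishes exactly on the line
  through the side $P\cap Q$.  By strict convexity, the rest of~$Q$
  lies in one of the two open halfplanes of this line.
\end{proof}

\begin{observation}
  \label{obs:flat}
  A plane that contains two polygons contains all their common
  neighbors.  The polygons contained in one plane induce a planar
  graph.
\end{observation}

\begin{proof}
  A common neighbor has two distinct sides in the plane, and these are
  not collinear.  For a crossing-free drawing, join an interior point
  of each polygon in the plane by segments to its contact points with
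  the others.
\end{proof}

\subsection{Complete Graphs}

As a warm-up, we derive Thomassen's observation from a linear
dependence among equations.  It is not needed later.

\begin{proposition}[\cite{thomassen}]
  \label{prop:K5}
  The graph $K_5$ is forbidden.
\end{proposition}

\begin{proof}
  Let $P_1,\dots,P_5$ be pairwise adjacent, with equations
  $f_1,\dots,f_5$.  By \Cref{obs:flat}, no two of them are coplanar.
  For distinct $i,j,k$, the contact point of $P_j$ and~$P_k$ shows that
  $\sgn(f_i,P_j)=\sgn(f_i,P_k)$.  So we may assume that all these signs
  are positive.  There is a nontrivial relation $\sum_i a_if_i=0$.
  After negating it and renumbering if necessary, we have $a_1>0$ and
  $a_2,a_3\ge0$.  But then the sum is positive at the contact point of
  $P_4$ and~$P_5$.
\end{proof}

\subsection{Complete Bipartite Graphs}
\label{sec:bipartite}

\begin{theorem}
  \label{thm:main}
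  The graph $K_{3,68}$ is forbidden.  In particular, there is no
  convex-polyhedral surface in~$\R^3$ whose adjacency graph contains
  $K_{5,81}$ as a subgraph.
\end{theorem}

Fix three \emph{red} polygons $r_1,r_2,r_3$ with equations
$f_1,f_2,f_3$.  Let $B$ be the set of their common neighbors that are
coplanar with no red polygon.  Given an equation~$g_b$ of $b\in B$, the
\emph{type} of~$b$ consists of the six signs
\[
  \alpha_i(b)=\sgn(f_i,b)
  \quad\text{and}\quad
  \beta_i(b)=\sgn(g_b,r_i),
  \qquad i=1,2,3.
\]
We will show that the type identifies the polygon.  To see the idea,
imagine that the red planes are the walls of a vertical triangular
prism.  The planes of two polygons inside the prism are then graphs of
affine functions on a triangle.  If the types agree, the difference of
these functions changes sign on all three sides of the triangle, which
an affine function cannot do.  The following fact takes the place of
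this picture in general.

\begin{observation}
  \label{obs:matrix}
  Let $M=(m_{ij})$ be a real $3\times3$ matrix with zero diagonal.  If,
  in each column, the two other entries have the same nonzero sign,
  then $M$ is invertible.
\end{observation}

\begin{proof}
  We have $\det M=m_{12}m_{23}m_{31}+m_{13}m_{21}m_{32}$.  Each product
  takes one off-diagonal entry from every column, so the two products
  have the same nonzero sign.
\end{proof}

\begin{lemma}
  \label{lem:types}
  The equations $g_b$ can be chosen such that no two polygons in~$B$
  have the same type.
\end{lemma}

\begin{proof}
  Let $F$ be the linear span of $f_1,f_2,f_3$.  Since $\dim F\le3$, we
  can fix an affine function $f_0\notin F$.  We first choose the
  equations, all of them in $f_0+F$.

  Let $b\in B$, and let $x_i$ be the contact point of $b$ and~$r_i$.
  Then $f_i(x_i)=0$.  For $j\ne i$, the point $x_i$ lies in
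  $b\setminus r_j$, so $f_j(x_i)$ has sign~$\alpha_j(b)$.  By
  \Cref{obs:matrix}, the matrix $(f_j(x_i))_{i,j}$ is invertible.
  Hence $x_1,x_2,x_3$ are not collinear, and some $\ell_b\in F$ agrees
  with~$f_0$ at these three points.  The function $g_b=f_0-\ell_b$ is
  nonzero and vanishes at three noncollinear points of~$b$, so it is an
  equation of~$b$.

  Now suppose that two distinct polygons $b,b'\in B$ have the same type
  $(\alpha_i,\beta_i)_{i=1,2,3}$.  Let $x_i$ and~$x_i'$ be their
  contact points with~$r_i$, and consider $h=g_b-g_{b'}\in F$.  Since
  $x_i'\in r_i\setminus b$ and $x_i\in r_i\setminus b'$,
  \[
    h(x_i')=g_b(x_i') \text{ has sign } \beta_i,
    \qquad\text{whereas}\qquad
    h(x_i)=-g_{b'}(x_i) \text{ has sign } {-\beta_i}.
  \]
  Thus $h\ne0$, and $h$ vanishes at some point~$z_i$ of the
  segment~$x_ix_i'$.  At both ends of this segment, $f_i$ is zero and
  $f_j$ has sign~$\alpha_j$ for $j\ne i$.  The same therefore holds
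  at~$z_i$.  By \Cref{obs:matrix}, the matrix $(f_j(z_i))_{i,j}$ is
  invertible, so the only function in~$F$ that vanishes at
  $z_1,z_2,z_3$ is zero.  This contradicts $h\ne0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
  Suppose that three red polygons have $68$ common neighbors, which we
  call blue.  If a plane contained two blue polygons, then by
  \Cref{obs:flat} it would contain all red polygons and hence all blue
  ones, contradicting the nonplanarity of~$K_{3,3}$.  So each of the
  red planes contains at most one blue polygon, and $|B|\ge65$.  As
  there are only $2^6=64$ types, this contradicts \Cref{lem:types}.
\end{proof}

This completes the proof of the main theorem.  The constant can be
improved by noting, as in~\cite{akklsvw}, that a red polygon either
contains a point common to all red planes or misses some octants.

\begin{proposition}
  \label{prop:36}
  The graph $K_{3,36}$ is forbidden.
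\end{proposition}

\begin{proof}
  As in the previous proof, it suffices to show that at most $32$ types
  occur in~$B$.  We use the equations $g_b\in f_0+F$ constructed for
  \Cref{lem:types}.

  Suppose first that two of the signs~$\alpha_j$, say $\alpha_2$
  and~$\alpha_3$, occur in all four combinations.  Then the affine map
  $(f_2,f_3)$ sends the convex set~$r_1$ to a set that meets all four
  open quadrants of~$\R^2$ and hence contains the origin.  So
  $f_1,f_2,f_3$ all vanish at some point $o\in r_1$.  No $b\in B$
  contains~$o$, since otherwise $o$ would lie on three distinct sides
  of~$b$ by \Cref{obs:sign}.  Thus $\beta_1(b)$ is the sign of
  $g_b(o)=f_0(o)$, which does not depend on~$b$.  This leaves $2^5$
  types.

  Otherwise, every pair of signs~$\alpha_j$ misses a combination.  Then
  $(\alpha_1,\alpha_2,\alpha_3)$ avoids the endpoints of three edges of
  the cube $\{+,-\}^3$, one in each direction.  The cube has no
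  triangle, so these edges have at least four endpoints.  This leaves
  at most $4\cdot2^3$ types.
\end{proof}

\subsection{3-Trees}

A \emph{$3$-tree} arises from~$K_4$ by repeatedly \emph{stacking} a new
vertex on a triangle, that is, joining it to the three vertices of the
triangle.  Following~\cite{akklsvw}, we reduce the problem to the
\emph{triple-stacked triangle}, which consists of a triangle and three
common neighbors of its vertices.

\begin{lemma}[\cite{akklsvw}]
  \label{lem:stacked}
  The triple-stacked triangle is forbidden.
\end{lemma}

\begin{proof}
  Let $r_1,r_2,r_3$ be pairwise adjacent, with three common neighbors.
  As in the proof of \Cref{thm:main}, no two red polygons are coplanar.
  Nor is a common neighbor coplanar with a red polygon, because by
  \Cref{obs:flat} their plane would contain the other red polygons.  So
  $|B|\ge3$.

  Let $b\in B$ and $i\ne j$.  The contact point of $b$ and~$r_j$ shows
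  that $\alpha_i(b)=\sgn(f_i,r_j)$, which does not depend on~$b$.  The
  contact point of $r_i$ and~$r_j$ shows that $\beta_i(b)=\beta_j(b)$.
  Hence at most two types occur, contradicting \Cref{lem:types}.
\end{proof}

\begin{theorem}[\cite{akklsvw}]
  \label{thm:trees}
  Every nonplanar $3$-tree is forbidden.
\end{theorem}

\begin{proof}
  Build the $3$-tree from a plane~$K_4$.  As long as we stack only on
  faces, we maintain a plane graph in which every triangle has a common
  neighbor and every nonfacial triangle has at least two.  Since the
  final graph is nonplanar, at some first step we stack on a nonfacial
  triangle.  This creates a triple-stacked triangle, and
  \Cref{lem:stacked} applies.
\end{proof}

\section{Bounds on the Density}
\label{sec:density}

By the theorem of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}, for
fixed $s\le t$, a graph with $n$ vertices and no subgraph~$K_{s,t}$ has
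$\bigO(n^{2-1/s})$ edges.  Hence \Cref{thm:main} yields Schulz's bound,
and with it the earlier bound of $\bigO(n^{9/5})$ from~\cite{akklsvw}.

\begin{corollary}[\cite{schulz}]
  \label{cor:density}
  The adjacency graph of a convex-polyhedral surface with $n$ polygons
  has $\bigO(n^{5/3})$ edges.
\end{corollary}

\section{Conclusion and Open Problems}

We have seen that one lemma about signs accounts for the known
obstructions among complete bipartite graphs and among $3$-trees.  Its
proof allows two blue polygons to cross each other, so there may be
room for improvement.  By Schulz's construction~\cite{schulz} and
\Cref{prop:36}, the answer to the following question lies between $8$
and~$35$.

\begin{question}
  How many common neighbors can three polygons of a convex-polyhedral
  surface have?
\end{question}

A better constant would not affect the exponent in
\Cref{cor:density}, while hypercubes give only $\Omega(n\log n)$
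edges~\cite{akklsvw,msw}.

\begin{question}
  Can types be used to show that a convex-polyhedral surface with $n$
  polygons has $o(n^{5/3})$ adjacencies?
\end{question}

\end{document}
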